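# Imprimitive Frobenius schemes of valency $k$ are separable unless their degree is $(k+1)^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an imprimitive Frobenius group with kernel of order $n$ and complement of order $k$. We prove that the association scheme of $G$ is determined by its intersection numbers whenever $n\ne(k+1)^2$. Affine planes show that the exception is necessary. This settles the three cases left open by Ponomarenko and Ryabov. We also prove that every equivalenced scheme of valency $k>1$ with two nested nontrivial parabolics is a separable Frobenius scheme.

## 1. Introduction

All groups and schemes are finite. A scheme is *equivalenced of valency $k$* if all its non-diagonal basis relations have valency $k$. It is *separable* if every algebraic isomorphism from it to another scheme is induced by an isomorphism. A *parabolic* is an equivalence relation that is a union of basis relations.

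A *Frobenius scheme* is the orbital scheme $\operatorname{Inv}(G)$ of a Frobenius group $G=H\rtimes K$ acting on its kernel $H$. It is equivalenced, of degree $n=|H|$ and valency $k=|K|$. Its parabolics correspond to the $K$-invariant subgroups of $H$. A scheme algebraically isomorphic to $\operatorname{Inv}(G)$ is called *$G$-pseudofrobenius*, and it is *proper* if it is not Frobenius.

### Previous results

Muzychuk and Ponomarenko [MP] proved that a Frobenius scheme is separable if its rank is at least $4(k-1)k^3$. The hypothesis was weakened to $n>6k(k-1)^2$ by Chen and Ponomarenko (see [HKP, §1]), and then to $n>3k(k-1)^2$ by Ponomarenko [P].

For imprimitive schemes, the strongest result I know is due to Ponomarenko and Ryabov [PR, Theorems 1.2 and 7.1]. Let $\pi$ be the set of prime divisors of $n$, and let $d$ be the length of a maximal chain of $K$-invariant subgroups of $H$. They proved that an imprimitive $\operatorname{Inv}(G)$ is separable unless $|\pi|\le2$ and either

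- $d=2$, or
- $d=3$ and $n\in\{(k+1)^3,\ (k+1)^2(2k+1)\}$.

Non-Desarguesian planes give proper pseudofrobenius schemes with $(|\pi|,d)=(1,2)$. The existence of proper schemes with $(|\pi|,d)=(1,3)$, $(2,2)$ or $(2,3)$ was left open in [PR]. That paper also shows that an imprimitive pseudofrobenius scheme is Frobenius if it satisfies the $4$-condition.

### New results

**Theorem A.** *Let $G=H\rtimes K$ be an imprimitive Frobenius group. If $|H|\ne(|K|+1)^2$, then $\operatorname{Inv}(G)$ is separable. In particular, every $G$-pseudofrobenius scheme is isomorphic to $\operatorname{Inv}(G)$.*

The order and the index of a $K$-invariant subgroup are both congruent to $1$ modulo $k$. So $n\ge(k+1)^2$ in the imprimitive case, and Theorem A excludes only the smallest possible degree.

If $n=(k+1)^2$, then every proper nontrivial $K$-invariant subgroup has order $k+1$, and $K$ is transitive on its non-identity elements. Hence $k+1$ is a prime power and $(|\pi|,d)=(1,2)$. This answers the question of [PR].

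**Corollary 1.1.** *There are no proper pseudofrobenius schemes with $(|\pi|,d)\in\{(1,3),(2,2),(2,3)\}$. Every proper imprimitive pseudofrobenius scheme has degree $q^2$, valency $q-1$ and rank $q+2$ for some prime power $q$.*

For every prime power $q\ge5$ there is a non-separable imprimitive Frobenius scheme with these parameters (Section 6). We do not classify the schemes of this extremal degree.

The second theorem does not assume that the intersection numbers come from a group. It generalises the fact that finite affine spaces of dimension at least three are Desarguesian.

**Theorem B.** *An equivalenced scheme on $\Omega$ of valency $k>1$ with parabolics $1_\Omega\subsetneq e_1\subsetneq e\subsetneq\Omega^2$ is Frobenius and separable.*

The proof of Theorem B is elementary. The case $d=2$ of Theorem A uses the classification of $\frac32$-transitive groups [LPS], and hence the classification of finite simple groups. Section 6 gives applications to character tables and circulant graphs.

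## 2. Equivalenced schemes

We call basis relations *colours*. We write $r(\alpha,\beta)$ for the colour of a pair, and put $\alpha s=\{\beta:r(\alpha,\beta)=s\}$.

Given an algebraic isomorphism between two schemes, we use it to identify their colours. This identification respects valencies, transposition and parabolics. Equality of the intersection numbers becomes the following statement.

> **Triangle property.** If $r(\alpha,\beta)=r(\alpha',\beta')$, where each pair lies in either scheme, then $|\alpha s\cap\beta t|=|\alpha's\cap\beta't|$ for all colours $s,t$.

An *embedding* is a colour-preserving map from a subset of one scheme into the other (a faithful map in the terminology of [HKP]). Embeddings are injective. To prove separability we must embed one whole scheme in the other.

In this section $X$ and $Y$ are algebraically isomorphic equivalenced schemes of degree $n$ and valency $k$. We use the same letters for their point sets. Let $e$ be a nontrivial parabolic; *class* means class of $e$. Let $\Delta$ be a class of $X$. Then $|\Delta|\equiv1\pmod k$, so $|\Delta|>k$.

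The first lemma is known; see [CP, (3.3.3)] and [PR, Lemma 4.2].

**Lemma 2.1.**

(a) *For $\alpha\notin\Delta$, the map $\delta\mapsto r(\alpha,\delta)$ is injective on $\Delta$.*

(b) *For distinct $\delta_1,\delta_2\in\Delta$, a point $\alpha\notin\Delta$ is determined by $r(\delta_1,\alpha)$ and $r(\delta_2,\alpha)$.*

*Proof.* (a) Let $s_1,\dots,s_\ell$ be the colours from $\alpha$ to $\Delta$. By the triangle property, the sets $\alpha s_i$ all meet the same classes, and $\alpha s_i$ meets each of these classes in the same number $c_i$ of points. Since $|\alpha s_i|=k$, all the $c_i$ are equal and divide $k$. Their sum is $|\Delta|\equiv 1\pmod k$, so they equal $1$.

(b) Count the triples coloured like $(\delta_1,\delta_2,\alpha)$. There are $nk$ choices for the first and third points, and by (a) each has one completion. There are also $nk$ choices for the first two points, each with at least one completion. So this completion is unique. ∎

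**Lemma 2.2.** *Let $\delta\in\Delta$ and $\alpha\notin\Delta$. Every embedding of $\{\delta,\alpha\}$ extends uniquely to an embedding of $\Delta\cup\{\alpha\}$.*

*Proof.* Let $\delta',\alpha'$ be the images, and let $\Delta'$ be the class of $\delta'$. For each $\beta\in\Delta$ the triangle property gives $\beta'\in\Delta'$ with $r(\alpha',\beta')=r(\alpha,\beta)$. It is unique by Lemma 2.1(a).

For $\beta,\gamma\in\Delta$, complete $(\alpha',\beta')$ to a triple coloured like $(\alpha,\beta,\gamma)$. The third point lies in $\Delta'$, and by uniqueness it is $\gamma'$. Thus $r(\beta',\gamma')=r(\beta,\gamma)$. ∎

The next lemma is the main combinatorial tool.

**Lemma 2.3 (gluing).** *Let $\Delta\subseteq P\subseteq X$. If $f:P\to Y$ is an embedding on $\Delta\cup\{\alpha\}$ for every $\alpha\in P$, then $f$ is an embedding.*

*Proof.* Let $\alpha,\gamma\in P\setminus\Delta$ be distinct, and put $s=r(\alpha,\gamma)$. For each $\delta\in\Delta$, the triangle property gives a point $\gamma_\delta\in f(\alpha)s$ with $r(f(\delta),\gamma_\delta)=r(\delta,\gamma)$.

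Since $|\Delta|>k=|f(\alpha)s|$, we have $\gamma_{\delta_1}=\gamma_{\delta_2}$ for some $\delta_1\neq\delta_2$. This point has the same colours to $f(\delta_1)$ and $f(\delta_2)$ as $f(\gamma)$ has. By Lemma 2.1(b) it equals $f(\gamma)$. Hence $r(f(\alpha),f(\gamma))=s$. ∎

**Proof of Theorem B.** Let $\Delta$ be a class of $e$, and choose distinct $e_1$-equivalent points $\delta_1,\delta_2\in\Delta$. A colour-preserving permutation of $\Delta$ fixing both is trivial. Indeed, by Lemma 2.1(b) applied to $e_1$, it fixes the points of $\Delta$ outside their $e_1$-class. By Lemma 2.1(a) it then fixes the rest.

Take any embedding $\delta_i\mapsto\delta_i'$ of $\{\delta_1,\delta_2\}$ in $Y$. For each $\alpha\notin\Delta$ it extends to $\{\delta_1,\delta_2,\alpha\}$ by the triangle property. It then extends to an embedding $f_\alpha$ of $\Delta\cup\{\alpha\}$ by Lemmas 2.2 and 2.1(a).

The maps $f_\alpha|_\Delta$ have the same image and agree on $\delta_1,\delta_2$, so they coincide. By Lemma 2.3, the $f_\alpha$ combine to an isomorphism $X\to Y$. Thus $X$ is separable. By Lemma 2.1, this is the only embedding of $X$ with $\delta_i\mapsto\delta_i'$.

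Now take $Y=X$. We see that $\operatorname{Aut}(X)$ is regular on the relation $r(\delta_1,\delta_2)$, so it is transitive on points and has order $nk$. Let $\beta,\beta'\in\delta_1s$ for a non-diagonal colour $s$.

- If $\beta\notin\Delta$, choose $\delta_2'$ such that $(\delta_1,\delta_2',\beta')$ is coloured like $(\delta_1,\delta_2,\beta)$. The automorphism taking $(\delta_1,\delta_2)$ to $(\delta_1,\delta_2')$ takes $\beta$ to $\beta'$, by Lemma 2.1(b).
- If $\beta\in\Delta$, choose $\alpha,\alpha'\notin\Delta$ such that $(\delta_1,\beta',\alpha')$ is coloured like $(\delta_1,\beta,\alpha)$. By the previous case some automorphism takes $(\delta_1,\alpha)$ to $(\delta_1,\alpha')$. It takes $\beta$ to $\beta'$, by Lemma 2.1(a).

So $\operatorname{Aut}(X)$ is transitive, and hence regular, on every non-diagonal basis relation. It is therefore a Frobenius group with scheme $X$. ∎

## 3. Primitive Frobenius schemes

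A linear group is *semiregular* if it acts freely on the nonzero vectors. The difference of two distinct elements of such a group is invertible.

In this section $L$ is an $\mathbb F_p$-space of order $m$, and $K\le \mathrm{GL}(L)$ is irreducible and semiregular of order $k$, where $1<k<m-1$. Since $k$ divides $m-1$, we have $k<m/2$.

**Lemma 3.1.** *If $U\le L$ is a subspace with $|U|^2\ge m$, then no coset of $U$ lies in a single $K$-orbit.*

*Proof.* Put $u=|U|$. For a coset $W$ of $U$ let
$$N(W)=|\{(\lambda,x)\in K\times W:\lambda x\in W\}|,\qquad \varepsilon(W)=N(W)-ku^2/m .$$
As $\lambda-1$ is invertible for $\lambda\neq1$, we have $\sum_WN(W)=m+(k-1)u$. Hence $\sum_W\varepsilon(W)=m-u$.

Let $O$ run over the $(m-1)/k$ nonzero orbits. By Cauchy–Schwarz, for $W\ne U$,
$$N(W)=\sum_O|W\cap O|^2\ge\frac{ku^2}{m-1},\qquad N(U)=k+\sum_O|U\cap O|^2\ge k+\frac{k(u-1)^2}{m-1}.$$
Therefore all $\varepsilon(W)$ are non-negative, and $\varepsilon(U)\ge \dfrac{k(m-u)^2}{m(m-1)}$.

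Suppose that a coset $W_0$ lies in one orbit. Then $W_0\ne U$ and $\varepsilon(W_0)=u^2(1-k/m)>u^2/2$. So $m\le u^2<2m$. As $u$ and $m$ are powers of $p$, this forces $u^2=m$. Now
$$m-u\ \ge\ \varepsilon(W_0)+\varepsilon(U)\ \ge\ m-k+k\,\frac{u-1}{u+1}.$$
This gives $2k\ge u(u+1)>m$, a contradiction. ∎

We use the following classification, which includes Passman's results on soluble groups.

**Theorem (Liebeck–Praeger–Saxl [LPS, Corollaries 2 and 3]).** *Let $A$ be a transitive non-regular group of degree $m$ in which all nontrivial suborbits have the same length. Then $A$ is $2$-transitive, or Frobenius, or almost simple of degree $21$ or $2^{f-1}(2^f-1)$ with $f\ge3$, or affine. In the affine case, if the linear group $A_0$ is neither transitive on nonzero vectors nor semiregular, then one of the following holds:*

- *$A_0\le\Gamma\mathrm L_1(m)$;*
- *$m=q^2$ is odd, and $A_0$ is the group of monomial matrices of determinant $\pm1$ in $\mathrm{GL}_2(q)$;*
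- *$A_0$ is soluble and $m\in\{3^2,5^2,7^2,11^2,17^2,3^4\}$;*
- *$m=q^2$ and $\mathrm{SL}_2(5)\trianglelefteq A_0\le\Gamma\mathrm L_2(q)$, where $q\in\{9,11,19,29,169\}$.*

**Proposition 3.2.** *The group $A=\operatorname{Aut}(\operatorname{Inv}(L\rtimes K))$ equals $L\rtimes A_0$ with $K\le A_0\le\mathrm{GL}(L)$. Put $h=|A_0:K|$. Then:*

(a) *$|\operatorname{Fix}(B)|^2\le m$ for every $B\in A_0\setminus\{1\}$.*

(b) *Either $k>h(h-1)$, or else $m=81$, $k=40$, $h\le12$, and $K$ has an element of order $5$ that is conjugate in $K$ to its square.*

*Proof.* The stabiliser $A_0$ of $0$ has the same orbits as $K$. So $A$ is not $2$-transitive, and the stabiliser in $A_0$ of each nonzero vector has order $h$. If $h=1$ the statement is clear, so assume $h>1$.

Since $m$ is a prime power, the classification shows that $A$ is affine. Let $V$ be its translation group. The centre of the $p$-group $VL$ centralises the regular abelian groups $V$ and $L$, so it lies in both. Thus $V\cap L\ne1$, and the irreducibility of $K$ gives $V=L$.

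The following five cases cover the list.

*Case 1: $A_0\le\Gamma\mathrm L_1(m)$.* A non-identity multiplication fixes only $0$. A map $x\mapsto cx^\tau$ with $\tau\ne1$ fixes at most as many vectors as the field automorphism $\tau$. This gives (a).

Each stabiliser of a nonzero vector maps isomorphically onto the subgroup $\langle\sigma\rangle$ of order $h$ in the Galois group. Write $m=q^h$. The elements of $A_0$ of the form $x\mapsto cx^\sigma$ make up a coset of the semiregular group $A_0\cap\mathrm{GL}_1(m)$, so there are at most $k$ of them. Each fixes at most $q-1$ nonzero vectors, and every nonzero vector is fixed by one of them. Hence
$$k\ge\frac{q^h-1}{q-1}\ge2^h-1>h(h-1).$$

*Case 2: the monomial group.* Here (a) is clear, $h=2$, and $k=2(q-1)\ge4$.

*Case 3: $m=p^2$.* Again (a) is clear. An irreducible subgroup of $\mathrm{GL}_2(p)$ of order divisible by $p$ contains the transitive group $\mathrm{SL}_2(p)$. So $p\nmid|A_0|$, and the stabiliser of any line is diagonalisable.

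Choose a basis $v_1,v_2$ in which the stabiliser of $v_1$ is $\{\operatorname{diag}(1,\zeta):\zeta^h=1\}$. The stabiliser of the line $\langle v_2\rangle$ is abelian and contains this group, so it is diagonal. Thus the stabiliser of $v_2$ is $\{\operatorname{diag}(\zeta,1):\zeta^h=1\}$. The orbit of $v_1+v_2$ now shows that $k\ge h^2$.

*Case 4: $R=\mathrm{SL}_2(5)\trianglelefteq A_0\le\Gamma\mathrm L_2(q)$ with $q=p^2\in\{9,169\}$.* Statement (a) is clear for $\mathbb F_q$-linear $B$. For other $B$ it follows from $\operatorname{Fix}(B)\cap\omega\operatorname{Fix}(B)=0$, where $\omega\in\mathbb F_q\setminus\mathbb F_p$.

The group $A_1=A_0\cap\mathrm{GL}_2(q)$ has index at most $2$ in $A_0$. The image $\operatorname{Alt}(5)$ of $R$ is self-normalising in $\mathrm{PGL}_2(q)$, so $A_1=ZR$, where $Z$ is the group of scalars in $A_1$. A vector stabiliser in $A_1$ embeds in $\operatorname{Alt}(5)$, and it has a normal Sylow $p$-subgroup with cyclic quotient. A vector stabiliser in $R\le\mathrm{SL}_2(q)$ is a $p$-group.

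For $q=169$ these stabilisers have orders at most $5$ and $1$, respectively. Hence $h\le10$ and $k\ge120>h(h-1)$.

For $q=9$ they have orders at most $6$ and $3$. Hence $h\le12$ and $k=40$. Also $60|Z|=|A_1|\le240$, so $|Z|\le4$ and $A_1$ has no element of order $8$.

Suppose that $K\le A_1$. The image of $K$ in $\operatorname{Alt}(5)$ has order at most $10$, so $|K\cap Z|=4$. A Sylow $2$-subgroup of $K$ is then abelian of order $8$. Being semiregular, it is cyclic, a contradiction.

So some $y\in K$ is not $\mathbb F_9$-linear. Let $\langle x\rangle$ be the normal Sylow $5$-subgroup of $K$. The field $\mathbb F_3[x]\cong\mathbb F_{81}$ is its own centraliser in $\operatorname{End}(L)$, so it contains the scalars $\mathbb F_9$. The element $y$ normalises this field and acts nontrivially on $\mathbb F_9$, so it induces a generator of the Galois group. Thus $x$ is conjugate in $K$ to $x^{27}=x^2$.

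*Case 5: $m=81$, $A_0$ is soluble, and Case 1 does not hold.* We first show that $5\nmid k$. Otherwise take $x\in K$ of order $5$. It acts irreducibly and generates a Sylow $5$-subgroup of $\mathrm{GL}_4(3)$, with normaliser $\Gamma\mathrm L_1(81)$. So $O_5(A_0)=1$. Orbit lengths of normal subgroups of $A_0$ divide $k$, which divides $80$. Hence the Fitting subgroup $F$ of $A_0$ is a $2$-group. By solubility, $x$ does not centralise $F$.

Let $E\le F$ be a minimal $x$-invariant subgroup not centralised by $x$. By the Hall–Higman reduction [G, Theorem 5.3.7], $x$ acts irreducibly and nontrivially on $E/\Phi(E)$, which therefore has order $16$. Moreover, either $E$ is elementary abelian, or $\Phi(E)=E'=Z(E)$ is elementary abelian and centralised by $x$.

If $E$ is elementary abelian, then $x$ fixes each of its at most four common eigenspaces. Irreducibility makes $E$ scalar, which is impossible. So the second alternative holds, and $Z(E)\le\mathbb F_3[x]^\times$ equals $\{\pm1\}$. Thus $E$ is extraspecial of order $32$ with an automorphism of order $5$, that is, $E\cong Q_8\circ D_8$.

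A vector stabiliser in $E$ meets $Z(E)$ trivially, so together with $Z(E)$ it generates an elementary abelian group. Such subgroups of $Q_8\circ D_8$ have order at most $4$. Hence the nonzero orbits of $E$, and so those of $F$, have length at least $16$. This gives $80\mid k$, a contradiction.

Thus $k\mid16$. Let $B\in A_0$ and $Bv\ne v$. Every $w\in\operatorname{Fix}(B)$ satisfies $Bv-w=\lambda(v-w)$ for some $\lambda\in K\setminus\{1\}$, and $\lambda$ determines $w$. So $|\operatorname{Fix}(B)|\le15$, which proves (a). For $B\in A_0\setminus K$ the spaces $\operatorname{Fix}(\lambda B)$, $\lambda\in K$, cover $L$. So $8k\ge80$, and $k=16$.

The group $\mathrm{GL}_2(3)\wr C_2$ contains a Sylow $2$-subgroup of $\mathrm{GL}_4(3)$. So $K$ preserves a decomposition $L=L_1\oplus L_2$ into planes. The $16$ nonzero vectors of $L_1\cup L_2$ form an orbit of $K$, and hence of $A_0$. Therefore $A_0$ permutes $L_1,L_2$, and the stabiliser of $L_1$ is transitive on $L_1\setminus\{0\}$.

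Let $S$ be the stabiliser of a nonzero $v\in L_1$. By (a), $S$ is faithful on $L_2$. For $w\in L_2$ the $A_0$-orbit of $v+w$ has length at least $8|Sw|$, so $|Sw|\le2$. Thus $S$ has exponent $2$. It is therefore diagonalisable on $L_2$ and has a regular orbit there. Hence $h=2$, and (b) holds. ∎

## 4. A minimal block with more than $k+1$ points

**Proposition 4.1.** *Let $G=H\rtimes K$ be a Frobenius group with $|K|=k$. Let $L\le Z(H)$ be a $K$-invariant subgroup such that $L$ and $Q=H/L$ are nontrivial elementary abelian groups on which $K$ acts irreducibly. If $|L|>k+1$, then $X=\operatorname{Inv}(G)$ is separable.*

*Proof.* We write $H$ additively, although it need not be abelian. Write $[x]$ for the $K$-orbit of $x$. The colours of $X$ are $r(x,y)=[-x+y]$, and $G$ acts by the maps $x\mapsto a+\lambda x$. We use the parabolic whose classes in $X$ are the cosets of $L$. Recall that $K$ is also semiregular on $Q$, so $|Q|\ge k+1$.

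Let $m=|L|$, and let $A=L\rtimes A_0$ and $h$ be as in Proposition 3.2. The setwise stabiliser of $L$ in $G$ is $M=L\rtimes K$, which has index $h$ in $A$.

Let $Y$ be algebraically isomorphic to $X$. Call a subset of $Y$ *flat* if it embeds in $X$. We must show that $Y$ is flat.

**Charts and types.** Let $\Delta$ be a class of $Y$. A *chart* of $\Delta$ is an embedding $\Delta\to L$. A point $y\notin\Delta$ *admits* a chart if that chart extends to an embedding of $\Delta\cup\{y\}$. By Lemma 2.2, every $y\notin\Delta$ admits some chart. The group $A$ acts regularly on the charts by composition, so $M$ has $h$ orbits on them.

The charts admitted by $y$ form exactly one $M$-orbit. Indeed, this set is $M$-invariant. Also, $G$ is transitive on each basis relation, so by the uniqueness in Lemma 2.2 any two embeddings of $\Delta\cup\{y\}$ differ by an element of $G$. If both send $\Delta$ to $L$, this element lies in $M$.

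Call this orbit the *type of $y$ at $\Delta$*. Lemma 2.3 gives:

$$\text{a set }P\supseteq\Delta\text{ is flat if and only if all points of }P\setminus\Delta\text{ have the same type at }\Delta. \tag{1}$$

For $b\in H\setminus L$ put $C_b=\{[b-l]:l\in L\}$. These $m$ colours are distinct, by Lemma 2.1(a). If $r(\delta,y)\in C_b$ for some $\delta\in\Delta$, then Lemma 2.2 gives a chart $f_y$, admitted by $y$, such that

$$r(\delta,y)=[b-f_y(\delta)]\quad\text{for all }\delta\in\Delta. \tag{2}$$

**Step 1: points in the same class $\Gamma\ne\Delta$ have the same type at $\Delta$.**

Let $y,z\in\Gamma$ be distinct, and choose $b$ and $f_y$ as in (2). For each $\delta\in\Delta$ there is a triple $(f_y(\delta),b,b+w)$ in $X$ coloured like $(\delta,y,z)$. Here $w\in L$ and $[w]=r(y,z)$. Thus $r(\delta,z)=[b+w-f_y(\delta)]$. So $f_z$ is defined for the same $b$, and $f_y(\delta)-f_z(\delta)=w$.

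Write $f_z=g\circ f_y$, where $g(l)=Bl+v$ and $B\in A_0$. We have shown that the coset
$$\{l-g(l):l\in L\}=-v+(1-B)L$$
lies in the single $K$-orbit $r(y,z)$. If $B\ne1$, then $|(1-B)L|^2\ge m$ by Proposition 3.2(a), contradicting Lemma 3.1. Hence $B=1$ and $g\in M$, as required.

**Step 2: a linear space on the classes.**

For distinct classes $\Delta,\Gamma$, take $\Delta$ together with all points having the same type at $\Delta$ as the points of $\Gamma$. By (1) and Step 1, this set is a union of classes, and it is the unique maximal flat set containing $\Delta\cup\Gamma$. Call such sets *lines*. Any two classes lie on exactly one line, and each class lies on at most $h$ lines.

Suppose from now on that $Y$ is not flat. Then every line $P$ misses some class. The lines joining that class to the classes of $P$ are distinct, so $P$ contains at most $h$ classes. Counting along the lines through one class gives
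$$k+1\le|Q|\le1+h(h-1).$$

By Proposition 3.2(b), we have $m=81$, $k=40$ and $h\le12$, and some $x\in K$ of order $5$ is conjugate to $x^2$. All four primitive fifth roots of unity are then eigenvalues of $x$ on $Q$, so $\dim Q\ge4$. Since $|Q|$ is odd and at most $133$, we get $|Q|=81$. As $1+12\cdot6<81$, some line $P$ contains at least $8$ classes.

**Step 3: excluding the remaining case.**

Fix a class $\Delta\subset P$ and an embedding $f:P\to X$ with $f(\Delta)=L$. Take $y\notin P$, and choose $b$ and $f_y$ as in (2). On $\Delta$ we have $f_y=Bf+v$ with $B\in A_0$ and $v\in L$. Since $y\notin P$, we have $B\notin K$. Put
$$J=\{\lambda\in K: B-\lambda^{-1}\text{ is singular on }L\}.$$
The spaces $\operatorname{Fix}(\lambda B)$, $\lambda\in J$, cover $L$ and have at most $9$ elements each. Hence $|J|\ge10$. Let bars denote images in $Q$.

*Claim. For each $\alpha\in P$, the vectors $\lambda\bar b-\overline{f(\alpha)}$, $\lambda\in J$, lie in one nonzero $K$-orbit.*

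This is clear for $\alpha\in\Delta$. Let $\alpha\in P\setminus\Delta$ and $s=r(\alpha,y)$. The colour $s$ lies outside the parabolic, because $P$ is a union of classes.

Let $y=y_1,\dots,y_c$ be the points of $\alpha s$ whose colours from $\Delta$ lie in $C_b$. Write their charts (2) as $f_{y_i}=B_if+v_i$, so that $B_1=B$.

Similarly, let $x_1,\dots,x_{c'}$ be the points of $f(\alpha)s$ whose colours from $L$ lie in $C_b$. They have the form $x_j=\lambda_j(b-w_j)$ with $\lambda_j\in K$ and $w_j\in L$. The $\lambda_j$ are distinct by Lemma 2.1(a), and
$$r(l,x_j)=[b-(\lambda_j^{-1}l+w_j)]\qquad(l\in L).$$

Apply the triangle property to $(\delta,\alpha)$ and $(f(\delta),f(\alpha))$, for $\delta\in\Delta$. It shows that $c=c'$ and that, for every $l\in L$, the multisets $\{B_il+v_i\}_i$ and $\{\lambda_j^{-1}l+w_j\}_j$ are equal. So for every nontrivial complex character $\chi$ of $L$,
$$\sum_{i=1}^c\chi(v_i)\,(\chi\circ B_i)=\sum_{j=1}^c\chi(w_j)\,(\chi\circ\lambda_j^{-1}).$$
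The $c$ characters on the right are distinct, because $K$ is semiregular. By linear independence, they are exactly the $c$ characters on the left. In particular, $\chi\circ B=\chi\circ\lambda_j^{-1}$ for some $j$.

Given $\lambda\in J$, choose $\chi\neq1$ trivial on $(B-\lambda^{-1})L$. Then $\chi\circ\lambda^{-1}=\chi\circ B=\chi\circ\lambda_j^{-1}$ for some $j$, so $\lambda=\lambda_j$. Hence $\lambda\bar b-\overline{f(\alpha)}=\bar x_j-\overline{f(\alpha)}$ lies in the image of the orbit $s$. This proves the claim.

Choose a set $T$ of ten vectors $\lambda\bar b$ with $\lambda\in J$. We count the triples $(t,t',u)\in T\times T\times Q$ such that $t\ne t'$ and the vectors $t-u$, $t'-u$ lie in the same $K$-orbit.

For given $t\neq t'$, each $\lambda\in K\setminus\{1\}$ gives one solution $u$ of $t-u=\lambda(t'-u)$, and these solutions are distinct. So there are exactly $90\cdot39=3510$ triples.

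Now fix $u$ instead, and recall that $K$ has only two nonzero orbits on $Q$.

- Each of the ten points $u\in T$ lies in at least $5\cdot4+4\cdot3=32$ triples.
- Each of the other $71$ points lies in at least $5\cdot4+5\cdot4=40$ triples.
- By the claim, the points of $\overline{f(P)}$ are outside $T$ and lie in $90$ triples each. There are at least $8$ of them.

So there are at least $10\cdot32+63\cdot40+8\cdot90=3560$ triples. This contradiction shows that $Y$ is flat. ∎

## 5. Proof of Theorem A

Suppose that $\operatorname{Inv}(G)$ is imprimitive and not separable. We show that $|H|=(k+1)^2$.

By Theorem B, every proper nontrivial $K$-invariant subgroup $L$ of $H$ is both minimal and maximal among such subgroups. The kernel $H$ is nilpotent by Thompson's theorem, so $L$ is elementary abelian and irreducible. Also $L\le Z(H)$, since otherwise $H=LZ(H)$ would be abelian. By maximality, $H/L$ is elementary abelian and irreducible too. Proposition 4.1 therefore gives:

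$$\text{every proper nontrivial $K$-invariant subgroup of $H$ has order }k+1. \tag{3}$$

The Sylow subgroups of $H$ are $K$-invariant, so (3) shows that $H$ is a $p$-group.

If $H$ is elementary abelian, then $L$ has a $K$-invariant complement by Maschke's theorem. So (3) gives $|H|=(k+1)^2$.

If $H$ is abelian but not elementary abelian, then (3) applies to the kernel and the image of $x\mapsto px$. Again $|H|=(k+1)^2$.

Finally, let $H$ be non-abelian. Then $k$ is odd, and so all Sylow subgroups of $K$ are cyclic [G, Theorem 10.3.1]. Thus $K$ is soluble, and its Fitting subgroup $F$ is cyclic and self-centralising. Let $D\le\operatorname{Aut}(F)$ be generated by the conjugation action of $K$ and the $p$th power map. We show that every irreducible $\mathbb F_pK$-module $V$ on which $K$ is semiregular has dimension $|D|$.

The module $V\otimes\overline{\mathbb F}_p$ is the direct sum of the distinct Galois conjugates of an irreducible module $W$. Let $\psi$ be a linear character of $F$ occurring in $W$. It is faithful by semiregularity, so its inertia group is $C_K(F)=F$. By Clifford's theorem, $W$ is induced from $\psi$.

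It follows that the characters of $F$ in $V\otimes\overline{\mathbb F}_p$ occur once each and form the $D$-orbit of $\psi$. Since $\psi$ is faithful, this orbit has length $|D|$. So $\dim V=|D|$.

Applying this to $L$ and $H/L$ gives $|H|=|L|^2=(k+1)^2$. ∎

## 6. Sharpness and applications

### The exceptional degree

Take $H=\mathbb F_q^2$ with $K=\mathbb F_q^\times$ acting by scalars. Then $\operatorname{Inv}(G)$ is the scheme of the Desarguesian affine plane. Every permutation of its $q+1$ parallel classes is an algebraic automorphism, but only those in $\mathrm{P\Gamma L}_2(q)$ are induced by collineations. So this scheme is non-separable for every prime power $q\ge5$. Moreover, every non-Desarguesian affine plane of order $q$ gives a proper $G$-pseudofrobenius scheme [MP].

The exception in Theorem A cannot be narrowed to the schemes of affine planes.

**Proposition 6.1.** *Let $R$ be the Galois ring of characteristic $4$ with residue field $\mathbb F_q$, where $q=2^a$ and $a\ge3$. Let $K\le R^\times$ be its Teichmüller group, of order $q-1$. Then the Frobenius scheme $\operatorname{Inv}(R^+\rtimes K)$ is not separable.*

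*Proof.* The nonzero $K$-orbits are $t=2R\setminus\{0\}$ and $s_u=K(1+2u)$ for $u\in\mathbb F_q$. We have $-s_u=s_{u+1}$, and $c_{s_ut}^{s_w}$ is $1$ if $u\ne w$ and $0$ otherwise.

Teichmüller elements satisfy $x+y=z+2\sqrt{xy}$ with $z\in K\cup\{0\}$. Writing the residue of $x$ as $\xi^2$ in the equation $x(1+2u)+y(1+2v)=1+2w$, we get
$$c_{s_us_v}^{s_w}=|\{\xi\in\mathbb F_q\setminus\{0,1\}:(1+u+v)\xi^2+\xi=v+w\}|.$$
The number of roots in $\mathbb F_q$ depends only on whether $1+u+v=0$ and on the absolute trace $\operatorname{Tr}((1+u+v)(v+w))$. Also, $0$ is a root exactly when $v=w$, and $1$ is a root exactly when $u=w$.

An $\mathbb F_2$-linear isometry of the form $\operatorname{Tr}(uv)$ fixes $1$, since $\operatorname{Tr}(u^2)=\operatorname{Tr}(u)$. It therefore induces an algebraic automorphism fixing $s_0$ and $t$. The form is nondegenerate, symmetric and not alternating, so it has an orthonormal basis. This gives at least $a!$ such algebraic automorphisms.

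By Lemma 2.1, an automorphism of an imprimitive equivalenced scheme fixing two points of a class is trivial. So the automorphism group here is $R^+\rtimes K$. A permutation inducing one of our algebraic automorphisms normalises this group, and may be assumed to fix $0$ and $1$. It is then additive and normalises $K$, so it is a ring automorphism. But $R$ has only $a<a!$ automorphisms. ∎

### Character tables

The next result strengthens [PR, Theorem 1.4].

**Corollary 6.2.** *Let $G=H\rtimes K$ be an imprimitive Frobenius group with abelian kernel and $|H|\ne(|K|+1)^2$. Then every finite group with the same character table as $G$ is isomorphic to $G$.*

*Proof.* Let $G_1$ have the same table. The table determines the class sizes and the class multiplication coefficients. So $H$ corresponds to a normal Hall subgroup $H_1$ of $G_1$ whose non-identity elements have centralisers of order $|H_1|$. These centralisers must equal $H_1$. Thus $G_1$ is a Frobenius group with abelian kernel $H_1$.

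In both groups, the conjugacy classes inside the kernel are the orbits of a complement. Their multiplication coefficients are the intersection numbers of the Frobenius scheme. By Theorem A, $\operatorname{Inv}(G)\cong\operatorname{Inv}(G_1)$. As in the preceding proof, Lemma 2.1 shows that $G$ and $G_1$ are the full automorphism groups of these schemes. ∎

### Circulant graphs

Theorem 1.5 of [PR] determines the Weisfeiler–Leman dimension of a Frobenius circulant on $n$ vertices unless $n\in\{p,p^2,p^3,pq,p^2q\}$, where $p,q$ are primes. We remove the last three exceptions, and leave only one automorphism group in the second.

**Corollary 6.3.** *Let a circulant graph have a composite number $n$ of vertices and a Frobenius automorphism group $G$. Then its Weisfeiler–Leman dimension is $2$, except possibly when $n=p^2$ and $|G|=p^2(p-1)$ for a prime $p$.*

*Proof.* It is shown in [PR, §9] that the kernel of $G$ is cyclic, that the coherent closure of the graph is $\operatorname{Inv}(G)$, and that the dimension is $2$ if this scheme is separable. Since $n$ is composite, $G$ is imprimitive. So Theorem A applies unless $n=(k+1)^2$. In that case a subgroup of prime order $p$ in the kernel is proper and $K$-invariant, and hence $p=k+1$. ∎
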